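\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\be}{\mathbf e}
\newcommand{\brh}{\mathbf h}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\sd}{\mathsf d}
\newcommand{\ep}{\epsilon}
\newcommand{\triv}{\mathbf 1}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
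\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{On prime ideals of rational Cherednik algebras of complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the prime ideals of the rational Cherednik algebra $H_c(\nu)$ of type $A$ in complex rank, for all $c\neq 0,-1$ and $\nu\notin\bZ_+$. All of them are primitive.

We first show that $\uRep(H_c(\nu))$ is built from layers, each of which is the module category of a classical Cherednik algebra tensored with a spherical algebra $D_{c,\nu'}$ of complex rank. We then prove that the non-zero primes of $D_{c,\nu}$ correspond to the ways of writing $\nu$ as a sum of the numbers $1$, $1/c$, $-1/(1+c)$ and, for rational $c$, one further number. For rational $c$ we also find all inclusions between these primes. This determines, for the spherical algebra, the degeneration at rational parameters predicted by Etingof.
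\end{abstract}
\maketitle

\section{Introduction}

Deligne's categories $\uRep(S_\nu)$, $\nu\in\bC$, interpolate the representation categories of the symmetric groups \cite{D}. Etingof used them in \cite{E} to define representations of the rational Cherednik algebra $H_c(\nu)$ of complex rank. He predicted that degenerations, invisible to interpolation arguments, would occur when both $c$ and $\nu$ are rational. Entova Aizenbud \cite{EA} studied the corresponding category $\mathcal O$. She found lines $\nu=s+r/c$ along which Verma objects are reducible, and confirmed the prediction by exhibiting Verma objects of infinite length.

Etingof, Kalinov and Rains \cite{EKR} identified the spherical subalgebra $D_{c,\nu}$ of $H_c(\nu)$ with the deformed double current algebra of $\mathfrak{gl}_1$. It is a shifted affine Yangian \cite{SV,KN}, and it appears in physics as the algebra of M2-branes. Gaiotto and Oh \cite{GO} conjectured, and Gaiotto and Rap\v c\'ak \cite{GR} constructed, truncations of this algebra at $\nu=l+m/c-n/(1+c)$, where $l,m,n\in\bZ_+$. The case $n=0$ is related to the deformed Calogero--Moser operators of Sergeev and Veselov \cite{SeV}.

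In this paper we determine where the algebras themselves degenerate, by classifying their prime ideals. In integer rank this was done by Losev \cite{L}, and the ideals form a finite chain. We know of no published classification in complex rank. There the algebras are not noetherian and have infinite Gelfand--Kirillov dimension, so the usual methods do not apply. The nearest analogue is the description of the primitive ideals of $U(\mathfrak{sl}_\infty)$ by Penkov and Petukhov \cite{PP}.

\subsection{Summary of the results}
Throughout the paper $c\neq0,-1$. For $\nu\notin\bZ_+$, the category $\uRep(H_c(\nu))$ is the module category of an algebra $H_c(\nu)=\bigcup_k B_k$. Here $B_k$ interpolates $\be_kH_c(n)\be_k$, and $\be_k$ is the symmetrizer of $S_{n-k}$. The algebra $B_0=D_{c,\nu}$ is defined for all $\nu\in\bC$. Put $J_k=B_k\be_{k-1}B_k$ and $J_0=0$.

\begin{introtheorem}\label{thm:layers}
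Let $\nu\notin\bZ_+$. For every $k\ge0$,
$$B_k/J_k\cong H_{c/(1+c)}(k)\otimes D_{c,\,\nu-k/(1+c)}.$$
The simple objects of $\uRep(H_c(\nu))$ correspond bijectively to the simple modules over these algebras. The prime ideals of $H_c(\nu)$ correspond bijectively to triples $(k,Q,P)$, where $Q$ and $P$ are prime ideals of the two tensor factors.
\end{introtheorem}

The ideals $Q$ are known by \cite{L}, so it remains to describe $P$. Put
$$(\ep_1,\ep_2,\ep_3)=(1,\,c,\,-1-c).$$
If $c$ is rational, there is a unique number $\mu_0$ such that $(\ep_1\mu_0,\ep_2\mu_0,\ep_3\mu_0)$ is a permutation of $(a,b,-a-b)$, with $a,b$ coprime positive integers.

\begin{definition*}
The set $\cM_c$ of \emph{masses} consists of $1/\ep_1,1/\ep_2,1/\ep_3$, together with $\mu_0$ if $c\in\bQ$. A \emph{configuration of rank $\nu$} is a finite multiset of masses with sum $\nu$.
\end{definition*}

To each configuration $C$ we attach an explicit simple module, and we denote its annihilator by $P_C$.

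\begin{introtheorem}\label{thm:primes}
For every $\nu\in\bC$, the map $C\mapsto P_C$ is a bijection from the configurations of rank $\nu$ to the non-zero prime ideals of $D_{c,\nu}$. All prime ideals of $D_{c,\nu}$, and of $H_c(\nu)$ for $\nu\notin\bZ_+$, are primitive.
\end{introtheorem}

The lines of \cite{EA} with $s\ge0$, $r\ge1$ correspond to configurations which use only the masses $1$ and $1/c$. The additional mass $\mu_0$ comes from the finite-dimensional representations of $H_{b/a}(a)$. It governs the inclusions:

\begin{introtheorem}\label{thm:order}
Let $c\in\bQ$, and let $C,C'$ be configurations of the same rank. Then $P_C\subset P_{C'}$ if and only if every mass $\mu\neq\mu_0$ occurs in $C'$ at most as often as in $C$.
\end{introtheorem}

\begin{corollary*}
The algebra $D_{c,\nu}$ is simple if and only if $\nu$ is not a sum of masses. For $c=p/q$ in lowest terms, this means that $p(p+q)\nu\notin\bZ$. If $p(p+q)\nu\in\bZ$, there are infinitely many prime ideals and exactly one maximal ideal.
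\end{corollary*}

\begin{example*}
For $c=2/3$ the masses are $1$, $3/2$, $-3/5$ and $\mu_0=3$. The non-zero primes correspond to the triples $(l,m,n)\in\bZ_+^3$ with $\nu-l-\frac32m+\frac35n\in3\bZ_+$. They are ordered by the reverse of the product order, so they do not form a chain.
\end{example*}

We do not describe non-prime ideals, nor inclusions between primes of $H_c(\nu)$ in different layers.

\subsection{Structure of the paper}
Sections \ref{sec:notation} and \ref{sec:classical} fix notation and recall facts from integer rank. Section \ref{sec:layers} proves Theorem \ref{thm:layers}. The filtration used there is of the kind studied for diagram categories in \cite{SS}.

Sections \ref{sec:presentation} and \ref{sec:weight} give a presentation of $D_{c,\nu}$ and a product of weight modules. These are versions of known constructions \cite{SV,AS,T}, and the symmetry in $\ep_1,\ep_2,\ep_3$ is also known \cite{GO,EKR}. We include proofs because we need them at all parameters. Section \ref{sec:masses} explains where the masses come from, and Section \ref{sec:ideals} defines the ideals $P_C$.

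In Section \ref{sec:faithful} we construct a faithful weight module over any proper prime quotient. In Section \ref{sec:classification} we find a product of elementary modules inside it, which proves Theorem \ref{thm:primes}. Section \ref{sec:order} proves Theorem \ref{thm:order} and the corollary.

\section{Notation and conventions}\label{sec:notation}

Algebras are over $\bC$, and $K$ denotes an algebraically closed field containing $\bC$. We write $\sigma=\ep_1\ep_2\ep_3$ and $\Gamma=\bZ\ep_1+\bZ\ep_2$. A \emph{coset} is a coset of $\Gamma$ in $K$. The symbol $\prod_\ep$ denotes a product over $\ep=\ep_1,\ep_2,\ep_3$. We put
$$\varphi(u)=\prod_\ep\frac{u+\ep}{u-\ep}=1+2\sigma u^{-3}+\dots,\qquad
\omega(z_1,\dots,z_N)=\prod_{i<j}\frac{\prod_\ep(z_j-z_i+\ep)}{z_j-z_i}.$$
The symbol $\Sym$ denotes the sum over all permutations of the $z_i$. The symbol $\Res$ denotes the coefficient of $z^{-1}$ in the expansion at infinity, in each variable, and $\Res_y$ is the residue at $y$.

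The algebra $H_c(n)$ is generated by $S_n$, commuting $x_1,\dots,x_n$ and commuting $y_1,\dots,y_n$, with
$$[y_j,x_i]=cs_{ij}\quad(i\ne j),\qquad [y_i,x_i]=1-c\sum_{j\ne i}s_{ij}.$$
It is the tensor product of a Weyl algebra and the reduced algebra $H^0_c(n)$. The reduced version is the one used in \cite{EA}; the Weyl factor does not affect ideals. We write $\be=\be_0$, and $\brh$ for the Euler element of $H_c^0(n)$, normalized to lie in an $\mathfrak{sl}_2$-triple.

\section{Classical Cherednik algebra of type A}\label{sec:classical}

We will use the following published results.

\smallskip\noindent
\textbf{(C1)} \cite{BEG}. Let $m,n$ be coprime positive integers. Then $H^0_{m/n}(n)$ has a unique finite-dimensional simple module $L_{m/n}$. It is a quotient of the polynomial representation, and $g\in S_n$ has trace $m^{\mathrm{cycles}(g)-1}$ on it. The trace of $e^{t\brh}$ on $\be L_{m/n}$ is $[m+n-1]!/([m]!\,[n]!)$, where $[k]=\sinh(kt/2)/\sinh(t/2)$. Twisting by the sign character gives the corresponding module for $c=-m/n$.

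\smallskip\noindent
\textbf{(C2)} \cite{L}. If $c\in\bQ\setminus\bZ$ has denominator $d$, the proper ideals of $H_c(k)$ form a chain of $\lfloor k/d\rfloor+1$ primitive ideals. For all other $c$ the algebra is simple.

\smallskip\noindent
\textbf{(C3)} \cite{ES}. Let $\fh_0$ be the reflection representation of $S_n$. Every homogeneous element of positive degree in $\bC[\fh_0\oplus\fh_0^*]^{S_n}$ is a sum of Poisson brackets.

\smallskip\noindent
\textbf{(C4)} (Parabolic induction, cf.\ \cite[Theorem 3.2]{BE}.) Let $U$ be an $H_c(d)$-module and $n\geq d$. Call a pair $\{i,j\}$ \emph{outer} if $\max(i,j)>d$. Let $X$ be the localization of $U\otimes\bC[x_{d+1},\dots,x_n]$ at the differences $x_i-x_j$ of outer pairs. Then $\Ind_{S_d\times S_{n-d}}^{S_n}X$ is an $H_c(n)$-module, with
$$(y_iv)|_X=y_i^X(v|_X)+c\sum_{j:\ \{i,j\}\text{ outer}}(x_i-x_j)^{-1}(s_{ij}v)|_X .$$
Here $v|_X$ is the component of $v$ in $X$, and $y_i^X$ comes from $U$ for $i\le d$ and equals $\partial_i$ for $i>d$. It follows that
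\begin{equation}\label{eq:CM}
\Big(\sum_iy_i^2v\Big)\Big|_X=\sum_i(y_i^X)^2(v|_X)-2c\sum_{\{i,j\}\text{ outer}}(x_i-x_j)^{-2}\big((c+s_{ij})v\big)\big|_X .
\end{equation}

\smallskip\noindent
\textbf{(C5)} \cite[\S\S1--3]{KN}. The spherical trigonometric Cherednik algebra is the localization of $\be H_c(n)\be$ at $x_1\cdots x_n$. It acts faithfully on the space with basis $|w\rangle$, where $w$ runs over a generic coset of $\bZ^n$ in $\bC^n$. Its image contains the symmetric polynomials in $w$ and, for $g\in\bC[z]$, the operators
\begin{equation}\label{eq:diff}
\begin{aligned}
E[g]|w\rangle&=\sum_ig(w_i+1)\prod_{j\ne i}\frac{w_i-w_j-c}{w_i-w_j}\,|w+1_i\rangle,\\
F[g]|w\rangle&=\sum_ig(w_i)\prod_{j\ne i}\frac{w_i-w_j+c}{w_i-w_j}\,|w-1_i\rangle,
\end{aligned}
\end{equation}
where $1_i$ is the $i$-th unit vector. We have $E[1]=\sum x_i$, $F[1]=\sum x_i^{-1}$ and $F[z]=\sum y_i$. In our normalization these are the Pieri rules for Jack polynomials, with $w_i=\lambda_i-c(n-i)$. The element $\sd=\sum w_i$ is the Euler operator up to a constant. The element $\mathsf H=\sum w_i^2$ is the Sutherland operator, whose second order part is $\sum(x_i\partial_i)^2$.

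\section{The layers of $\uRep(H_c(\nu))$}\label{sec:layers}

\subsection{The algebras $B_k$}
Let $\nu\notin\bZ_+$. Let $\fh$ be the permutation object of $\uRep(S_\nu)$, and let $\Delta_k$ interpolate $\Ind_{S_{n-k}}^{S_n}\bC$. Every simple object is a summand of some $\Delta_k$. Hence the free objects $S(\fh\oplus\fh^*)\otimes\Delta_k$ are compact projective generators of $\uRep(H_c(\nu))$.

Let $B_k$ be the opposite endomorphism algebra of the $k$-th one. It interpolates $\be_kH_c(n)\be_k$, where $\be_k$ symmetrizes the last $n-k$ indices. The idempotent
$$\be_{k-1}=\frac{\be_k\big(1+\sum_{j>k}s_{kj}\big)}{\nu-k+1}\in B_k$$
has corner $B_{k-1}$. Thus $\uRep(H_c(\nu))$ is the category of unital modules over $H_c(\nu):=\bigcup_kB_k$.

\subsection{The spherical algebra}\label{ssec:PBW}
We recall its description from \cite[\S4]{EKR}. Let $\mathbf D\subset\prod_n\be H_c(n)\be$ be generated by $\mathbf n=(n)_n$ and the symmetrized sums $p_{ab}=\sum_ix_i^ay_i^b$. The ordered monomials in the $p_{ab}$, $a+b>0$, form a basis of $\mathbf D$ over $\bC[\mathbf n]$, with structure constants polynomial in $c$. We have $D_{c,\nu}=\mathbf D/(\mathbf n-\nu)$, and we abbreviate this to $D_\nu$.

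Filter $D_\nu$ by $\deg p_{ab}=a+b$. The associated graded algebra is the polynomial ring in the $p_{ab}$, with
$$\{p_{ab},p_{a'b'}\}=(ba'-ab')\,p_{a+a'-1,\,b+b'-1},\qquad p_{00}=\nu .$$
In particular $D_\nu$ is a domain. Put $t_m=\sum x_i^m$, $s=\sum y_i$ and $q=\sum y_i^2$. The element $(\ad q)^bt_{a+b}$ has symbol proportional to $p_{ab}$. The operators $\ad t_m$ and $\ad s$ are locally nilpotent.

\subsection{Proof of Theorem \ref{thm:layers}}
Let $k\ge1$ and $c'=c/(1+c)$. We work over $\bC[c,\nu]$, with $1+c$ and finitely many $\nu-j$, $j\in\bZ_+$, inverted.

\emph{Step 1: a spanning set.} Modulo $J_k$ we have $\sum_{j>k}s_{ij}=-1$ for $i\le k$. Hence $S_k$ and the elements $x_i$, $y_i/(1+c)$ with $i\le k$ satisfy the relations of $H_{c'}(k)$. The elements
$$t'_m=t_m-\frac1{1+c}\sum_{i\le k}x_i^m,\qquad q'=q-\frac1{1+c}\sum_{i\le k}y_i^2$$
commute with them. So $p'_{ab}=(\ad q')^bt'_{a+b}$ differs from $(\ad q)^bt_{a+b}$ by an element of $H_{c'}(k)$.

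The associated graded algebra of $B_k$ is spanned by products $u\,g\,u'\,p$. Here $u,u'$ are polynomials in $x_i,y_i$ with $i\le k$, the factor $g$ is an endomorphism of $\Delta_k$, and $p$ is a monomial in the $p_{ab}$. Modulo $J_k$ we have $g\in\bC S_k$. Therefore $B_k/J_k$ is spanned by the products $h_im_j$, where $h_i$ runs over a PBW basis of $H_{c'}(k)$ and $m_j$ over the ordered monomials in the $p'_{ab}$.

\emph{Step 2: a family of modules.} Let $d>k$ be coprime to $k$. Put $r=d-k$ and $c=-r/d$, so that $1+c=k/d$ and $c'=-r/k$. Let $L$ be the finite-dimensional simple $H_c^0(d)$-module. Let $U=\bC[x_0]\otimes L$, where $x_0$ is the center of mass.

By (C1), $L$ has no $S_{r+1}$-invariants, and its $S_r$-invariants have dimension $r^{k-1}$. So $\be_kU$ is a graded $H_{c'}(k)$-module, bounded below, whose graded pieces eventually have dimension $r^{k-1}$. By (C1) again it is simple. In rank $d$, the elements $t'_m$ and $q'$ therefore act on it by scalars, and these scalars vanish for degree reasons. Thus
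\begin{equation}\label{eq:cancel}
(1+c)\sum_{i\le d}f(x_i)=\sum_{i\le k}f(x_i)\quad\text{on }\be_kU
\end{equation}
for every polynomial $f$, and after localization for rational $f$.

Now let $M$ be the $H_c(n)$-module (C4) induced from $U$. Its components are indexed by the $d$-subsets of $\{1,\dots,n\}$. Since $U$ has no $S_{r+1}$-invariants, we have $\be_{k-1}M=0$, and a vector $v\in\be_kM$ has components only at subsets containing $\{1,\dots,k\}$. So $v$ is determined by $v|_X$. For $j>d$, the component $(s_{ij}v)|_X$ is $0$ if $i\le k$, and is $v|_X$ if $i>k$.

It follows that $H_{c'}(k)$ acts through $\be_kU$. In \eqref{eq:CM}, the terms joining a given $j>d$ to the indices $i\le d$ add up to
$$-2c\Big((1+c)\sum_{i\le d}-\sum_{i\le k}\Big)(x_i-x_j)^{-2},$$
which vanishes by \eqref{eq:cancel}. Hence
$$t'_m=\sum_{j>d}x_j^m,\qquad q'=\sum_{j>d}\partial_j^2-2c(c+1)\sum_{d<i<j}(x_i-x_j)^{-2}.$$
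So $\be_kM$ contains the tensor product of $\be_kU$ with the faithful Calogero--Moser representation of $\be H_c(n-d)\be$. Note that $n-d=n-k/(1+c)$.

\emph{Step 3: the isomorphism.} Consider the tensor product of $H_{c'}(k)$ with the free algebra on $t'_m,q'$. It maps onto $B_k/J_k$, and onto $H_{c'}(k)\otimes D_{\nu-k/(1+c)}$ by $t'_m\mapsto t_m$, $q'\mapsto q$. The products $h_im_j$ span the first target and form a basis of the second. So it is enough to show that an element of the first kernel, with image $\sum a_{ij}(c,\nu)h_i\otimes m_j$ in the second target, has all $a_{ij}=0$.

Such an element kills the modules of Step 2. For fixed $d$ and large $n$, the $m_j$ involved act linearly independently. So each $\sum_ia_{ij}(c,n)h_i$ kills $\be_kU$. After clearing denominators, the same is true for its coefficients with respect to $n$.

By (C2), a non-zero element of $H_{c'}(k)$ over $\bC(c)$ generates the unit ideal. It can therefore kill a non-zero module for only finitely many values of $c$. Since $d$ takes infinitely many values, $a_{ij}=0$.

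\emph{Step 4: ideals and modules.} For a prime $P$ of $H_c(\nu)$, let $k$ be minimal with $\be_k\notin P$. By the usual correspondence for idempotents, $P\mapsto(P\cap B_k)/J_k$ identifies these primes with the primes of $B_k/J_k$. The same holds for simple modules and for primitive ideals.

A prime of $H_{c'}(k)\otimes D_{\nu-k/(1+c)}$ contracts to primes $Q,P$ of the factors. The quotient $A=H_{c'}(k)/Q$ is primitive of countable dimension, hence centrally closed. So any non-zero ideal in the tensor product of $A$ with another algebra contains a non-zero pure tensor \cite{EMO}. It follows that the primes of our algebra are exactly the ideals generated by such pairs $Q,P$. If $P$ is primitive, so is this ideal, because the tensor product of two simple modules of countable dimension is simple. \qed

\section{A presentation of the spherical algebra}\label{sec:presentation}

In the representation (C5) put
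$$\psi(u)=\prod_i\frac{(u-w_i+\ep_2)(u-w_i+\ep_3)}{(u-w_i)(u-w_i-\ep_1)}=1+\sigma nu^{-2}+\dots$$
We take the product of these representations over all $n$. The coefficients of $u^{-2},u^{-3},\dots$ then freely generate the commutative algebra $\Lambda=\bC[\mathbf n,\sum w_i,\sum w_i^2,\dots]$. Let $\mathbf T$ be generated by $\Lambda$ and all $E[g]$, $F[g]$, and put $T_\mu=\mathbf T/(\mathbf n-\mu)$.

Extend $E$ and $F$ linearly to polynomials in $N$ variables by
\begin{align*}
E[g_1(z_1)\cdots g_N(z_N)]&=E[g_N]\cdots E[g_1],\\
F[g_1(z_1)\cdots g_N(z_N)]&=F[g_1]\cdots F[g_N].
\end{align*}
Coefficients of test functions that lie in $\Lambda$ are always written on the right.

\begin{proposition}\label{prop:presentation}
The following are defining relations of $\mathbf T$:
\begin{itemize}
\item[(R1)] $\Lambda$ is commutative, $\psi(u)E[g]=E[g\varphi(u-z)]\psi(u)$, and $\psi(u)F[g]=F[g\varphi(u-z)^{-1}]\psi(u)$;
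\item[(R2)] $[F[g'],E[g]]=\sigma^{-1}\Res(gg'\psi)$;
\item[(R3)] $E[G]=F[G]=0$ whenever $\Sym(G\omega)=0$.
\end{itemize}
The algebra $\mathbf D$ is the subalgebra generated by $\Lambda$, $E[g]$ and $F[zg]$. If we rename $F[zg]$ as $F[g]$ and $u\psi(u)$ as $\psi(u)$, it has the same defining relations, with $\psi(u)=u+\sigma\mathbf nu^{-1}+\dots$
\end{proposition}

\begin{proof}
Relations (R1) and (R2) follow directly from \eqref{eq:diff}.

For (R3), write $E[G]|w\rangle=\sum_\lambda X_\lambda(w)|w+\lambda\rangle$. The coefficient $X_{(1^N)}$ is a non-zero factor times $\Sym(G\omega)(w_1+1,\dots,w_N+1)$. In general, $X_\lambda$ is a function $x_\lambda$ of the $w_i$ with $\lambda_i>0$, independent of $n$, multiplied by
$$\prod_{j:\lambda_j=0}\ \prod_i\ \prod_{l=0}^{\lambda_i-1}\frac{w_i-w_j+l-c}{w_i-w_j+l}.$$

Suppose that $\Sym(G\omega)=0$ but $E[G]\ne0$. Take $n$ large, and choose $\lambda$ of largest support with $x_\lambda\neq0$. Then some $\lambda_i\ge2$ and some $\lambda_j=0$. Since $c\ne0,-1$, the function $X_\lambda$ has a pole along $w_j=w_i+l$ for some $0<l<\lambda_i$.

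On the other hand, $f\mapsto\sum X_\lambda(w) f(w+\lambda)$ preserves symmetric polynomials, because this is true for each $E[g]$. So the pole must be cancelled by the only other term with the same $S_n$-orbit of $w+\lambda$. That term is $X_{\lambda'}$ with $\lambda'_i=l$ and $\lambda'_j=\lambda_i-l$, and it vanishes because its support is larger. This is a contradiction. The argument for $F$ is the same.

By (R1) and (R2), the algebra defined by the relations is spanned by elements $E[G]\,f\,F[G']$ with $f\in\Lambda$. Suppose a homogeneous combination of these acts by zero. Take its longest terms, of lengths $N,N'$, and consider the shift which raises $N$ coordinates and lowers $N'$ other ones. As $n$ is arbitrarily large, we obtain $\sum\Sym(G\omega)\otimes f\otimes\Sym(G'\omega)=0$. So these terms cancel by (R3). Hence the relations are defining, both for $\mathbf T$ and for the stated subalgebra.

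Finally, $\mathsf H\in\mathbf D$, and the elements $E[g]$, $F[zg]$ are obtained from $t_1$, $s$ by applying $\ad\mathsf H$. So the subalgebra lies in $\mathbf D$, by (R2). Conversely, it contains $q=\frac12[[\mathsf H,s],s]$ and, by \eqref{eq:witt} below, all $t_m$. These generate $\mathbf D$.
\end{proof}

In $\mathbf T$ put $t_j=\sum x_i^j$ for $j\in\bZ$, $\ell_j=[\mathsf H,t_j]/2j$ for $j\ne0$, and $\ell_0=\sd$. By (C5),
\begin{equation}\label{eq:witt}
[t_i,t_j]=0,\qquad[\ell_i,t_j]=jt_{i+j},\qquad t_0=\mathbf n .
\end{equation}
Starting from $t_{\pm1}$, this shows that all $t_j$ lie in $\mathbf T$. It also shows that for $j>0$ the element $t_j$ has the form $E[G]$.

The presentation exhibits three symmetries.
\begin{itemize}
\item Both algebras have an anti-involution $*$ which fixes $\Lambda$ and exchanges $E[g]$ and $F[g]$.
\item The algebra $\mathbf T$ is invariant under translation of $z$ and $u$. We write $V(\alpha)$ for the translate of a $T_\mu$-module $V$ by $\alpha$. Translation adds $\mu\alpha$ to $\sd$.
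\item The relations are symmetric in $\ep_1,\ep_2,\ep_3$. Multiplying the $\ep_i$ by a scalar divides the rank by that scalar. So we may permute and rescale the $\ep_i$.
\end{itemize}

Relation (R3) contains the \emph{exchange relation}
\begin{equation}\label{eq:exchange}
E[H(z_1,z_2)\,\varrho]=-E[H(z_2,z_1)\,\varrho],\qquad \varrho=\prod_\ep(z_2-z_1-\ep),
\end{equation}
and the same relation for $F$. Relation (R1) shows that commutators with $\Lambda$ multiply $G$ in $E[G]$ by arbitrary symmetric polynomials.

\section{Weight modules}\label{sec:weight}

\subsection{Tame vectors}
Let a noetherian commutative algebra $R$ act by endomorphisms on a module over $T_\mu$ or $D_\mu$. Call a vector $v$ \emph{tame} if $R\Lambda v$ is finite over $R$, and there is a monic $G\in R[z]$ with $E[Gg]v=F[Gg]v=0$ for all $g$.

\begin{lemma}\label{lem:tame}
Tame vectors form a submodule. If $v$ is tame with polynomial $G$, then $E[g]v$ and $F[g]v$ are tame with polynomial $G(z)^2\prod_\ep G(z+\ep)G(z-\ep)$.
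\end{lemma}

\begin{proof}
By (R1), the vectors of $\Lambda v$ are tame with polynomial $G$, and $R\Lambda E[g]v$ is finite over $R$. By (R2), $\Res(G^2g\psi)v=0$ for all $g$, and hence $F[G^2g']E[g]v=0$.

Modulo $G(z_1)$, the product $\prod_\ep G(z_2-\ep)$ is divisible by $\varrho$. So \eqref{eq:exchange} gives $E[g'G\prod_\ep G(z-\ep)]E[g]v=0$. The case of $F[g]v$ is symmetric.
\end{proof}

A \emph{weight module} over $K$ is a module in which every vector is tame, with $R=K$. It is a direct sum of generalized eigenspaces for $\Lambda$. We identify a weight $\chi$ with the value of $\psi(u)$ on it, which is a rational function.

The operators split as $E[g]=\sum_{z\in K}E_z[g]$ and $F[g]=\sum_{z\in K}F_z[g]$. Here $E_z[g]$ and $F_z[g]$ depend only on the germ of $g$ at $z$, and they multiply weights by $\varphi(u-z)$ and $\varphi(u-z)^{-1}$ respectively. We say that they add and remove a \emph{box} at $z$.

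The change of weight under a word in these operators determines the net number of boxes added at each point. Separating weights in the relations, we obtain
\begin{equation}\label{eq:local}
[F_{z'}[g'],E_z[g]]=\delta_{zz'}\,\sigma^{-1}\Res_z(gg'\psi).
\end{equation}
Moreover, unless $z'-z=\pm\ep_i$, the operators $E_z,E_{z'}$ commute up to the invertible factor $\varphi(z'-z)$ in the test function. The same holds for $F$.

The \emph{support} of a weight module is the union of the cosets which contain a box, or a zero or pole of a weight. By Lemma \ref{lem:tame}, the support of a cyclic module consists of finitely many cosets.

\subsection{Products}
On a generalized eigenspace we have $\psi=\chi e^\theta$, where $\theta$ is a nilpotent rational function. Using partial fractions, any partition $K=S_1\sqcup S_2$ gives a canonical factorization $\psi=\psi_1\psi_2$.

\begin{lemma}\label{lem:product}
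\begin{enumerate}
\item Let $M_1$ be a weight $T_{\mu_1}$-module, and let $M_2$ be a weight module over $T_{\mu_2}$ or $D_{\mu_2}$. Suppose their supports are disjoint. Then
\begin{equation}\label{eq:product}
\psi=\psi_1\psi_2,\quad E[g]=E^{(1)}[g]+E^{(2)}[g\psi_1],\quad F[g]=F^{(1)}[g\psi_2]+F^{(2)}[g]
\end{equation}
makes $M_1\otimes M_2$ a weight module over $T_{\mu_1+\mu_2}$ or $D_{\mu_1+\mu_2}$ respectively.
\item Conversely, let $M$ be a weight module, and let $S_1$ be a union of cosets with $\psi_1=1+\sigma\mu_1u^{-2}+\dots$ for a scalar $\mu_1$. Then $M$ carries two commuting actions, as in (1), from which the given action is recovered by \eqref{eq:product}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Relation (R1) is clear. In (R2) the cross terms cancel because $\varphi(-u)=\varphi(u)^{-1}$, and the other terms give the residues on the two supports.

For (R3), let $\Sym(G\omega)=0$. The part of $E[G]$ with $N_1$ boxes in the first factor and $N_2$ in the second is $(E^{(1)}\otimes E^{(2)})[H]$. Here $H$ is a sum over shuffles, and it satisfies
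$$(\Sym\otimes\Sym)\big(H\cdot(\omega\otimes\omega)\big)=\Sym(G\omega)\cdot f,$$
where $f$ is regular on the supports and symmetric in each group of variables. We may clear the denominators of $H$ by a function which is symmetric in each group and invertible on the supports. Then $H$ lies in the kernel of the tensor product of the two maps $G\mapsto\Sym(G\omega)$. So it acts by zero. The case of $F$ is the same.

(2) Put $E^{(1)}[g]=\sum_{z\in S_1}E_z[g]$ and $F^{(1)}[g]=\sum_{z\in S_1}F_z[g/\psi_2]$. Put $E^{(2)}[g]=\sum_{z\in S_2}E_z[g/\psi_1]$ and $F^{(2)}[g]=\sum_{z\in S_2}F_z[g]$. Relation (R3) survives, because it is stable under taking weight components and under multiplication of $G$ by symmetric functions. The other relations and the commutativity follow from (R1), \eqref{eq:exchange} and \eqref{eq:local}.
\end{proof}

\section{The masses}\label{sec:masses}

\subsection{Finite-dimensional modules}
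Let $\mu\ne0$. Since $[s,t_1]=\mu$, the algebra $D_\mu$ is the tensor product of the Weyl algebra generated by $t_1,s$ and its centralizer $D^0_\mu$. We have $\sd=t_1s/\mu+\brh+\mathrm{const}$, where $\brh\in D^0_\mu$ lies in an $\mathfrak{sl}_2$-triple.

\begin{proposition}\label{prop:fd}
The algebra $D_\mu^0\otimes K$ has a finite-dimensional simple module if and only if $\mu\in\cM_c$. This module is unique.
\end{proposition}

\begin{proof}
After permuting and rescaling the $\ep_i$, existence comes from rank $1$ when $\mu=1/\ep_i$, and from $\be L_{b/a}$ when $\mu=\mu_0$.

Up to a scalar factor in the bracket, the Poisson algebra $\operatorname{gr}D_\mu^0$ does not depend on $\mu$: rescale the $p_{ab}$. For $\mu=n$ it agrees with $\bC[\fh_0\oplus\fh_0^*]^{S_n}$ in degrees at most $n$. By (C3), every element of $D^0_\mu$ is therefore a scalar plus a sum of commutators, and this holds over $\bC[c,\mu^{\pm1}]$. Characters of distinct simple modules are linearly independent, so uniqueness follows.

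It also follows that the normalized trace $\Theta(t)$ of $e^{t\brh}$ on a finite-dimensional module is a universal power series with coefficients in $\bC[c,\mu^{\pm1}]$. We can compute it from (C1), because the points $(c,\mu)=(m/n,n)$ are Zariski dense.

Put $N_i=\ep_i\mu$, so that $N_1+N_2+N_3=0$. Let $S_j(N)$ be the polynomial $1^{2j}+\dots+N^{2j}$, and put $f_k=\sinh(kt/2)/(kt/2)$. Write $\log f_1=\sum\beta_jt^{2j}$. Using $S_j(-N-1)=-S_j(N)$, we find
$$\log\Theta=\sum_{j\ge1}\beta_ja_jt^{2j},\qquad a_j=1-S_j(N_1)-S_j(N_2)-S_j(N_3).$$

If a finite-dimensional module exists, $\Theta$ is a finite sum of exponentials, so this series converges. Since $|\beta_j|\ge(2\pi)^{-2j}/j$, the numbers $a_j$ grow at most exponentially. Hence $\sum a_jv^{2j}/(2j)!$ is an entire function of $v$. Up to an entire function, it equals
$$-\sum_i\frac{\sinh((N_i+\frac12)v)}{2\sinh(v/2)}.$$
At $v=2\pi\sqrt{-1}$ we obtain $0=\sum_i\sin2\pi N_i=-4\prod_i\sin\pi N_i$. So some $N_i$ is an integer $n\neq0$. Let $m$ be one of the other two.

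If $n<0$, then
$$\Theta=f_1\prod_{k=1}^{-n-1}f_k\Big/\prod_{k=0}^{-n}f_{m-k}.$$
Unless some $m-k$ vanishes, this is $t$ times a ratio of exponential sums, which cannot be an exponential sum. So $m$ is an integer with $0<m<-n$.

If $n>0$, then
$$\Theta=\prod_{k=1}^{n-1}f_{m+k}\Big/\prod_{k=2}^nf_k .$$
For $n=1$ we have $\mu=1/\ep_i$. For $n\ge2$, regularity at $t=2\pi\sqrt{-1}/n$ forces $m\in\bZ$. Then one of the $N_i$ is a negative integer, and the previous case applies.

So either $\mu=1/\ep_i$, or the $N_i$ are $a,b,-a-b$ with $a,b$ positive integers. In the latter case, if $g=\gcd(a,b)>1$, then $\Theta$ has a pole at $2\pi\sqrt{-1}/g$. Hence $\mu=\mu_0$.
\end{proof}

\subsection{The modules $V_\mu$}
Call a weight $T_\mu$-module \emph{bounded} if its support consists of finitely many cosets, and the generalized eigenspaces of $\sd$ have bounded dimension and eigenvalues congruent modulo $\bZ$.

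Let $\mu\in\cM_c$, and let $L$ be the module of Proposition \ref{prop:fd}. It comes from an integer rank. All $x_i$ are invertible on $\bC[x_0^{\pm1}]\otimes L$, so this is a $T_\mu$-module. Its graded pieces are finite-dimensional, so it is a bounded weight module by (R1). We denote it by $V_\mu$. For $\mu=1/\ep_i$ it is the module \eqref{eq:diff} with $n=1$.

\begin{proposition}\label{prop:bounded}
Let $\mu\ne0$, and let $V\ne0$ be a bounded $T_\mu$-module over $K$. Then $\mu\in\cM_c$, the module $V$ has finite length, and its composition factors are translates of $V_\mu$. Also $V_\mu(1/\mu)\cong V_\mu$.
\end{proposition}

\begin{proof}
Translate $V$ generically. Then $0$ is outside its support, so the $F[g]$ can be recovered from the $F[zg]$. Hence restriction to $D_\mu$ preserves submodules and isomorphisms.

The restriction contains a simple weight module $X$ over the Weyl algebra. It therefore contains $X\otimes U$, where $U=\Hom(X,V)$ is a $D^0_\mu$-module. Since $X$ occupies infinitely many consecutive degrees, boundedness gives $\dim U<\infty$. So $\mu\in\cM_c$ and $V\supset X\otimes L$.

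The eigenvalues of $\brh$ on $L$ are integers, and the translation was generic. Hence $X=x^\beta K[x^{\pm1}]$, where $\beta\notin\bZ$ is determined modulo $\bZ$ by the spectrum of $\sd$. Thus every non-zero subquotient of $V$ is non-zero in all degrees, which gives finite length. Moreover, a simple bounded module is determined by the spectrum of $\sd$. Translation by $\alpha$ shifts this spectrum by $\mu\alpha$.

Finally, $V_\mu$ is simple, because its graded pieces have dimension $\dim L$.
\end{proof}

We will need one more consequence of \eqref{eq:witt}.

\begin{lemma}\label{lem:witt}
Let $\mu\ne0$, let $0\ne\Phi\in\bC[t_1,t_2,\dots]$, and fix $j_0\geq1$ and a sign. Modulo the two-sided ideal of $T_\mu$ generated by $\Phi$, there is an identity
$$1=\sum_{\pm j\ge j_0}a_jt_j,$$
where the sum is finite and the $a_j$ are polynomials in the $t_i$, $i\in\bZ$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is the same. Let the $\ell_i$ act as derivations of $\bC[t_j:j\ne0]$, with $t_0=\mu$. If the claim fails, there is a point at which $\Phi$, all its iterated derivatives, and all $t_j$ with $j\ge j_0$ vanish.

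Let $r\ge0$ be the largest index with $t_r\ne0$ at this point, and suppose that $\Phi$ involves only $t_1,\dots,t_m$. The matrix $(\ell_{r-j}t_i)_{1\le i,j\le m}=(it_{r-j+i})$ is triangular and invertible there. So the formal flows of the $\ell_{r-j}$ fill a formal neighborhood in the space of $(t_1,\dots,t_m)$. Since $\Phi$ vanishes along these flows, $\Phi=0$, a contradiction.
\end{proof}

\section{The ideals $P_C$}\label{sec:ideals}

Let $\triv$ be the one-dimensional $D_0$-module with $E=F=0$ and $\psi=u$. For a configuration $C=\{\mu_1,\dots,\mu_k\}$ put
$$M(C;\alpha)=V_{\mu_1}(\alpha_1)\otimes\dots\otimes V_{\mu_k}(\alpha_k)\otimes\triv,$$
where $\alpha\in K^k$ is such that the supports are disjoint.

This module is simple. Indeed, a submodule is stable under all $E_z,F_z$, and hence under the action on each factor. By Lemma \ref{lem:product}(2) and Proposition \ref{prop:bounded}, changing the order of the factors gives a module of the same form.

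The matrix coefficients of any element of $D_\nu$ on $M(C;\alpha)$ are rational functions of $\alpha$. If they vanish at one value $\alpha$, they vanish on the Zariski dense set $\alpha+\prod_i\mu_i^{-1}\bZ$, where the modules are isomorphic. So the annihilator $P_C$ of $M(C;\alpha)$ depends neither on $\alpha$ nor on $K$. It is a primitive ideal.

The weights of $M(C;\alpha)$ have the form $u\prod_i\chi_i(u-\beta_i)$, where $\chi_i$ runs over a finite list of weights of $V_{\mu_i}$. The weight spaces have bounded dimension. Therefore an element of $\Lambda$ which vanishes on all functions of this form has a power in $P_C$. In particular $P_C\ne0$.

\begin{proposition}\label{prop:merge}
If $P_C\subset P_{C'}$, then $C$ can be divided into parts whose sums are the elements of $C'$, together with one more part, possibly empty, of sum zero. In particular, $P_C=P_{C'}$ implies $C=C'$.
\end{proposition}

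\begin{proof}
Choose a weight $\chi'$ of $M(C';\alpha')$ over $\bC$ whose factors have zeros and poles very far apart. It lies in the Zariski closure of the functions $u\prod\chi_i(u-\beta_i)$. Hence it is a coefficientwise limit of such functions. We may assume that the $\chi_i$ are fixed, and that each $\beta_i$ either converges or tends to infinity.

The product of the factors with $\beta_i\to\infty$ converges coefficientwise. So the power sums of its divisor converge. They satisfy a linear recurrence with characteristic polynomial $\prod(1-z/y)$, where $y$ runs over the points of the divisor. This polynomial tends to $1$, so all the power sums tend to $0$. Thus these factors have total mass zero, and $\chi'/u$ is the product of the limits of the others.

Join two factors, on either side of this equality, if their divisors meet. Each connected component has bounded diameter, so it contains at most one factor of $\chi'$. Comparing the coefficients of $u^{-2}$ in each component gives the required division.

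If $P_C=P_{C'}$, applying this in both directions shows that every part is a single element.
\end{proof}

\section{Faithful weight modules over prime quotients}\label{sec:faithful}

Fix a non-zero prime ideal $I\subset D_\nu$, and put $B=D_\nu/I$. A \emph{point} of a commutative algebra is a homomorphism to an algebraically closed field.

\subsection{A bound on the number of poles}

\begin{lemma}\label{lem:poles}
\begin{enumerate}
\item There is a non-zero homogeneous $\Phi\in\bC[t_1,t_2,\dots]$ with $\Phi,\Phi^*\in I$.
\item There is a number $\delta$ such that at every point of $\Lambda/(I\cap\Lambda)$, the series $\psi$ is a rational function with at most $\delta$ poles, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $I\cap I^*$ is non-zero, and it is graded by $\ad\sd$. Take a non-zero homogeneous element in it. Suppose its symbol involves some $p_{ab}$ with $b>0$. Then its commutator with $t_m$ is non-zero for large $m$, and has smaller degree in $y$. Repeating this, we reach a polynomial in the $t_m$.

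(2) Write $\Phi=E[G]$ with $G$ in $N$ variables, and put $\Pi=\Sym(G\omega)\ne0$. For every polynomial $g$, relation (R3) gives $E[\Pi g]=E[G\Sym(g\omega)]$. This element lies in $I$ by (R1). Likewise $F[\Pi g]\in I$.

Put $N'=2N-1$. Consider the product of $N'$ commutators $[F(z_i'),E(z_i)]$, evaluated on a polynomial test function $H(z,z')$. By (R2) it equals $\sigma^{-N'}\Res\big(H(z,z)\prod\psi(z_i)\big)$. Take $H$ divisible by
$$\prod_{i\ne j}(z_i-z'_j)\,\varrho(z_i,z_j)\,\varrho(z'_i,z'_j)\ \prod_{|S|=N}\Pi(z_S)\Pi(z'_S).$$

Now expand the commutators. In each term, either $N$ of the factors have $E$ on the right, or $N$ of them have $F$ on the right. By (R2) and \eqref{eq:exchange}, these $N$ letters can be moved to the right end of the word. So each term lies in $I$.

We obtain a fixed non-zero polynomial $H_0$ with $\Res\big(gH_0\prod\psi(z_i)\big)\in I$ for all $g$. At a point of $\Lambda/(I\cap\Lambda)$, let $Q$ be the denominator of $\psi$, or $0$ if $\psi$ is not rational. Then $Q$ generates the kernel of the form $\Res(gg'\psi)$. Hence $H_0\in(Q(z_1),\dots,Q(z_{N'}))$, which forces $Q\ne0$ and $\deg Q\le\deg H_0$.
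\end{proof}

In particular, $\operatorname{Spec}\Lambda/(I\cap\Lambda)$ is covered by the images of finitely many affine spaces. So it is a noetherian topological space. The \emph{dimension} of a point is the transcendence degree over $\bC$ of the field generated by its zeros and poles.

\subsection{Existence of tame vectors}
The next proof makes the poles of $\psi$ act as operators. This is in the spirit of the trace arguments of Razmyslov and Zubrilin in the theory of polynomial identities.

\begin{lemma}\label{lem:monic}
Let $N\ne0$ be a $B$-module. There exist a finitely generated commutative algebra $R$, a homomorphism $\Lambda\to R$, and a non-zero $\Lambda$-linear map $\iota:R\to N$ which is a tame element of $\Hom_\bC(R,N)$.
\end{lemma}

\begin{proof}
A \emph{family} is a commutative $\Lambda$-algebra $R\ne0$ together with a $\Lambda$-linear map $\iota:R\to N$ which kills no non-zero ideal. Any non-zero $\Lambda$-linear map from a commutative $\Lambda$-algebra gives a family, after dividing by the largest ideal it kills.

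Lemma \ref{lem:poles}(2) applies to the points of any family. Choose a family and a point $\chi$ for which the number $p$ of poles of $\psi$ is maximal. Passing to a more generic point cannot lower $p$. So we may assume that $\fq=\ker\chi$ is a minimal prime.

Let $\fa^+\subset R[z]$ be the ideal of those $\sum G_jz^j$ for which $\sum_jE[z^jg]\iota(G_jr)=0$ for all $g$ and $r$. Define $\fa^-$ in the same way using $F$. By (R1), the algebra $R[z]/\fa^\pm$ is either zero or a family, in which $\psi$ is replaced by $\psi\varphi(u-z)^{\pm1}$. Let $Z$ be the finite set of numbers $y\pm\ep_i$, where $y$ is a zero or pole of $\chi$. By the maximality of $p$,
\begin{equation}\label{eq:Z}
\text{every point $(\chi,z)$ of $R[z]/\fa^\pm$ has $z\in Z$.}
\end{equation}
So there is $G\in\fa^+\cap\fa^-$ outside $\fq[z]$. By (R2), $\Res(gG^2\psi)=0$ in $R$ for all $g$.

The map $R[y_1,\dots,y_p]\to N$, $g\mapsto\iota\big(\Res g\prod\psi(y_i)\big)$, defines a family $R_1$. If $g$ vanishes in $R_1$, then $\chi(g)\in(Q(y_1),\dots,Q(y_p))$, where $Q$ is the denominator of $\chi$. Hence $\chi$ extends to a point of $R_1$ at which $y_1,\dots,y_p$ are its poles. Since $G(y_i)^2=0$ in $R_1$, only finitely many points lie over $\chi$. So the kernel of the extended point is again a minimal prime. We replace $R$ by $R_1$.

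Now the numerator and the denominator of $\chi$ are reductions of monic polynomials over $R$. So there is a monic $G_1\in R[z]$ whose reduction vanishes on $Z$. By \eqref{eq:Z} and the minimality of $\fq$, the element $G_1$ is nilpotent in $(R[z]/\fa^\pm)_\fq$. Thus $rG_1^j\in\fa^+\cap\fa^-$ for some $j$ and some $r\notin\fq$.

Pass to the family defined by the non-zero map $\iota(r\,\cdot)$. In it, $G_1^j\in\fa^+\cap\fa^-$. The recurrence $\Res(gG_1^{2j}\psi)=0$ shows that the image of $\Lambda$ and the coefficients of $G_1$ lie in a finitely generated subalgebra. The restriction of a suitable multiple of $\iota$ to this subalgebra is the required map.
\end{proof}

\subsection{The module $M$}

\begin{proposition}\label{prop:M}
There are a non-zero weight $B$-module $M$ over some $K$ and an integer $d$ with the following properties.
\begin{enumerate}
\item Every non-zero submodule of $M$ is faithful over $B$.
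\item All weights of $M$ have dimension at most $d$, and the set $\cW$ of weights of dimension $d$ is non-empty.
\item For every $v\in M$ and every $m$, the weights from $\cW$ which occur in $\bC[t_1,\dots,t_m]v$ have only finitely many different kernels in $\Lambda$. The same holds for $\bC[t_1^*,\dots,t_m^*]v$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a non-zero ideal $N\subset B$, consider the points of $\Lambda$ which kill the left annihilator $\Ann_\Lambda(n)$ of some $n\in N$. Let $d(N)$ be the largest of their dimensions. Choose $N$ with $d=d(N)$ minimal, and apply Lemma \ref{lem:monic} to the left module $N$.

Let $W=BR\iota\subset\Hom_\bC(R,N)$. By Lemma \ref{lem:tame}, all its vectors are tame. Choose $\mathfrak p$ maximal among the annihilators in $R$ of non-zero vectors of $W$. Then $W'=\{\xi\in W:\mathfrak p\xi=0\}$ is a $B$-module, and it is torsion-free over the domain $R/\mathfrak p$.

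Let $K$ be an algebraic closure of the fraction field of $R/\mathfrak p$, and put
$$M=N\cdot(W'\otimes_{R/\mathfrak p}K).$$

(1) Evaluation at a suitable $r\in R$ maps any non-zero submodule of $W'$ onto a non-zero left ideal of $B$. This left ideal is faithful, since $B$ is prime. By torsion-freeness, the same conclusion holds for the submodules of $W'\otimes K$. In particular $M\ne0$.

(2) A vector $n\xi$ with $n\in N$ is killed by $\Ann_\Lambda(n)$. This gives the upper bound.

Now take $\xi\in NW'$ and $r\in R$ with $\xi(r)\ne0$. The ideal $B\xi(r)B$ has $d(B\xi(r)B)\geq d$. So for some $b\in B$, the ideal $\Ann_\Lambda(b\xi(r))$ is killed by a point of dimension at least $d$. This ideal contains $\Ann_\Lambda(b\xi)$. Hence $b\xi$ has a weight of dimension at least $d$.

(3) The operators $\ad t_j$ commute and are locally nilpotent. So for $n\in N$ there is a finite-dimensional subspace $N_0\subset N$ with $\bC[t_1,\dots,t_m]n\subset N_0B$. All weights in $\bC[t_1,\dots,t_m]n\xi$ therefore lie in the closed set defined by $\Ann_\Lambda(N_0)$. The points of this set have dimension at most $d$, so those of dimension $d$ are generic points of components. There are finitely many components, because the space is noetherian. The same argument applies to the $t_j^*$.
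\end{proof}

\section{Classification of the prime ideals}\label{sec:classification}

We keep $I,\Phi,\delta,M,\cW$ as above. We will show that $M$ contains some $M(C;\alpha)$. The idea is to break the divisor of a weight into as many distant pieces as possible. If two pieces lay in the same coset, one of them could be pushed to infinity, which contradicts Proposition \ref{prop:M}(3).

\subsection{Packets}
Fix a norm on $\Gamma\otimes\mathbb R$. It defines a distance on each coset; points of different cosets are at infinite distance. Let $\eta$ be the largest norm of an $\ep_i$.

Let $k$ be the largest number such that, for every $\rho$, the divisor of some $\chi\in\cW$ has $k$ points at mutual distances at least $\rho$. Choose $\kappa$ such that no $\chi\in\cW$ has $k+1$ points at mutual distances at least $\kappa$.

Then for arbitrarily large $\rho$ there are \emph{$\rho$-separated} weights. These are the weights in $\cW$ whose divisor consists of $k$ non-empty \emph{packets}, each of diameter less than $\kappa$, at mutual distances at least $\rho$. Up to translation, there are finitely many possible packets.

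\begin{lemma}\label{lem:near}
Let $v$ have a $\rho$-separated weight $\chi$, and consider a word of length $l$ in the $E_z,F_z$ which does not kill $v$. Then all its boxes lie within distance $\kappa+l\eta$ of the divisor of $\chi$.

Suppose moreover that they all lie near one packet, and that $\rho$ is large compared with $l$. Then the new divisor consists of the other packets and a set of diameter less than $\kappa$, possibly empty.
\end{lemma}

\begin{proof}
If a box $z$ is farther than $\eta$ from all earlier boxes, its operator can be moved to act first. So $\chi\varphi(u-z)^{\pm1}$ is a weight. If $z$ were farther than $\kappa+\eta$ from the divisor of $\chi$, this weight would lie in $\cW$ and would contradict the choice of $\kappa$. This proves the first claim.

If the new set is non-empty, the new weight has the same dimension as $\chi$, so it lies in $\cW$. The second claim then follows from the choice of $\kappa$.
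\end{proof}

For a packet $Y$ with multiplicities $n_y$, put $\chi_Y=\prod_{y\in Y}(u-y)^{n_y}$ and $m_j=\sum_yn_yy^j$. Adding a box preserves $m_0,m_1,m_2$, and changes $m_3$ by $-6\sigma$. Apply a word as in Lemma \ref{lem:near} near $Y$, and let $N$ be the net number of boxes added. Since there are finitely many shapes of packets, one of three cases occurs.
\begin{itemize}
\item $Y$ is \emph{pinned}: $(m_0,m_1)\ne(0,0)$. Its displacement lies in a fixed finite set.
\item $Y$ is \emph{mobile}: $\chi_Y=1+\sigma\mu u^{-2}+\dots$ with $\mu\ne0$. Its displacement is $N/\mu$ plus an element of a fixed finite set. The possible values of $\mu$ also form a finite set.
\item $Y$ is \emph{null}: $m_0=m_1=m_2=0$. Then $N$ lies in a fixed finite set. In this case we put $\mu=0$.
\end{itemize}
These finite sets do not depend on $\rho$ or on the word.

\subsection{Local actions}
Let $v$ be a $\Lambda$-eigenvector of $\rho$-separated weight $\chi$, and let $Y$ be one of its packets. Let $S$ be a subset of the coset of $Y$ which contains a large ball around $Y$ and is far from the other packets. Put $\chi'=\chi/\chi_Y$ and
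$$\tilde\psi=\psi/\chi',\qquad\tilde E[g]=\sum_{z\in S}E_z[g],\qquad\tilde F[g]=\sum_{z\in S}F_z[g/\chi'].$$

Consider vectors obtained from $v$ by these operators, and suppose that all boxes stay farther than $\eta$ from the complement of $S$. On such vectors, all poles of $\tilde\psi$ lie in $S$, by (R1). So (R1)--(R3) hold on them, exactly as in Lemma \ref{lem:product}(2). Also $\Phi$, written in terms of $\tilde E$, acts by zero, since its values are sums of weight components of the values of $\Phi\in I$.

If $Y$ is not pinned, these are the relations of $T_\mu$. Any given identity in $T_\mu$ uses words of bounded length. By Lemma \ref{lem:near}, it therefore holds on all such vectors whose packet is sufficiently deep inside $S$.

We may instead divide by $\chi'$ in $\tilde E$ and not in $\tilde F$. Then the same statements hold with $\Phi^*$ in place of $\Phi$.

\begin{lemma}\label{lem:packets}
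If $\rho$ is large, no packet is null, exactly one packet is pinned, and it has $m_0=1$.
\end{lemma}

\begin{proof}
Let $Y$ be null. For some fixed $j$, the local operator $t_j$ vanishes, because the net number of boxes is bounded. The identity $(\ad\ell_{-1})^{j-1}t_j=j!\,t_1$ then shows that $\tilde E[1]$ kills $v$ and all $\tilde F[g]v$. By (R2), $\chi_Y$ has no poles. Since $m_0=0$, we get $\chi_Y=1$, a contradiction.

Let $Y$ be pinned. Applying Lemma \ref{lem:near} one letter at a time, we see that local words of any length keep the packet near $Y$. So they produce only finitely many weights, and all sufficiently long words in $\tilde E$ alone, or in $\tilde F$ alone, vanish. By (R1) and (R2), the space $U$ spanned by all local words applied to $v$ is then finite-dimensional.

Taking the trace of (R2) on $U$ shows that $\operatorname{tr}_U\tilde\psi(u)$ is a polynomial. But
$$\operatorname{tr}_U\tilde\psi(u)=(\dim U)\,u^{m_0}(1-m_1u^{-1}+\dots).$$
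Since $(m_0,m_1)\ne(0,0)$, this forces $m_0\ge1$. The sum of $m_0$ over all packets is $1$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:escape}
If $\rho$ is large, different packets lie in different cosets.
\end{lemma}

\begin{proof}
Extend the norm to the realification of the $\bQ$-span of $\Gamma$ and the finitely many numbers $1/\mu$. Choose a linear functional $\lambda$ on this space which vanishes on none of the $1/\mu$.

Suppose that a coset contains at least two packets. Choose two different ones on which $\lambda$ is largest and smallest. By Lemma \ref{lem:packets}, one of them, $Y$, is mobile. Changing the sign of $\lambda$, we may assume that $\lambda$ is largest on $Y$. Suppose first that $\lambda(1/\mu)>0$.

Consider the ray from $Y$ in the direction $1/\mu$. Its distance from the other packets is at least a fixed multiple of $\rho$: near $Y$ this follows from the triangle inequality, and far from $Y$ from the growth of $\lambda$. Let $S$ be a tube around this ray, of radius proportional to $\rho$.

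By Lemma \ref{lem:witt} we have an identity $1=\sum_{j=1}^ma_jt_j$ modulo $\Phi$, which does not depend on $\rho$. Write $\tilde t_j$ for the local operators. We claim that there is an infinite sequence $j_1,j_2,\dots\leq m$ such that
$$v_i=\tilde t_{j_i}\cdots\tilde t_{j_1}v\ne0\quad\text{for all }i.$$
Indeed, in every weight of $v_i$ the packet has been displaced by $(j_1+\dots+j_i)/\mu$, up to a bounded error. So it lies deep inside $S$, and the identity holds on $v_i$. Hence some $\tilde t_jv_i\ne0$.

The vector $v_i$ is the sum of those weight components of $t_{j_i}\cdots t_{j_1}v$ whose boxes all lie in $S$. So $\bC[t_1,\dots,t_m]v$ has weights in $\cW$ with two points at arbitrarily large finite distance. The kernel of a weight determines the set of finite distances in its divisor. Thus these weights have infinitely many kernels, contradicting Proposition \ref{prop:M}(3).

If $\lambda(1/\mu)<0$, apply $*$ to the identity, use the second local action, and argue with the $t_j^*$.
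\end{proof}

\subsection{Proof of Theorem \ref{thm:primes}}
Fix a large $\rho$ and an eigenvector $v$ of $\rho$-separated weight. Its packets are now at infinite distance from each other, so Lemma \ref{lem:near} applies to words of any length. Hence the module generated by $v$ is supported on the cosets of the packets.

By Lemma \ref{lem:product}(2), this module carries commuting actions of the algebras $T_\mu$, one for each mobile packet, and of an algebra $D_{\nu_0}$ for the pinned packet. It is a quotient of the tensor product of the modules generated by $v$ over these algebras. We now identify these modules.

\emph{The pinned packet.} By the proof of Lemma \ref{lem:packets}, the module generated by $v$ is finite-dimensional. So $t_j=0$ on it for large $j$. Commuting with $s$ gives $E[1]=0$ and $\nu_0=0$, and then all $E[g]=0$ by (R1). Likewise $F[g]=0$. By (R2), $\psi=u$, so the module is $\triv$.

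\emph{A mobile packet.} Let $V=\bigoplus_NV_N$ be the $T_\mu$-module generated by $v$, graded by the net number of boxes. It is killed by $\Phi$. Let $V^+$ be the span of the words in $E$ applied to $v$. Its graded pieces are finite-dimensional, and $V$ is obtained from it by applying words in $F$.

For $N$ larger than some $N_0$, an operator $F_z$ can be non-zero on $V_N^+$ only if $z$ is near the displaced packet. Then $F_zv=0$, and \eqref{eq:local} gives $F_zV^+_N\subset V^+$. So $V$ is spanned by $V^+$ and by words in $F$ applied to $\bigoplus_{N\le N_0}V^+_N$. Hence each $V_N$ is finite-dimensional.

To bound these dimensions we use a device from Mathieu's work on the Virasoro algebra \cite{M}. For $N\ge2$, consider
$$(t_{-N},\ \ell_{-N},\ \ell_{1-N}):V_N\to V_0\oplus V_0\oplus V_1 .$$
By \eqref{eq:witt}, a vector in the kernel is killed by $t_j$ for all sufficiently negative $j$. By Lemma \ref{lem:witt} it is zero. The same argument applies to $N\le-2$. So $V$ is bounded. By Proposition \ref{prop:bounded}, $\mu\in\cM_c$, and $V$ has finite length with translates of $V_\mu$ as composition factors.

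It follows that $M$ has a submodule of the form $M(C;\alpha)$, where $C$ is the multiset of the numbers $\mu$ attached to the mobile packets. This submodule is faithful over $B$, by Proposition \ref{prop:M}(1). Hence $I=P_C$. The map $C\mapsto P_C$ is injective by Proposition \ref{prop:merge}.

It remains to see that the zero ideal is primitive. The proof of Proposition \ref{prop:presentation} gives a triangular decomposition of $D_\nu$. So each series $\chi=u+\sigma\nu u^{-1}+\dots$ is the lowest weight of a simple module $L(\chi)$, whose lowest vector is killed by all $F[g]$. If $\chi$ is not rational, $L(\chi)$ is faithful by Lemma \ref{lem:poles}(2).

The statement about $H_c(\nu)$ follows from Step 4 in the proof of Theorem \ref{thm:layers}. \qed

\section{Inclusions for rational $c$}\label{sec:order}

Permute and rescale so that $(\ep_1,\ep_2,\ep_3)=(a,b,-n)$, where $n=a+b$. The masses become $1/a$, $1/b$, $-1/n$ and $\mu_0=1$. We write $\mu^r$ for $r$ copies of the mass $\mu$.

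\begin{lemma}\label{lem:moves}
For every configuration $C$,
$$P_{C\cup(1/a)^a}\subset P_{C\cup\{1\}},\qquad P_{C\cup(1/b)^b}\subset P_{C\cup\{1\}},\qquad P_{C\cup\{1\}\cup(-1/n)^n}\subset P_C.$$
\end{lemma}

\begin{proof}
Consider $V(\alpha)\otimes M$, where $V$ is a weight $T_\mu$-module and $M$ is a weight $D_\nu$-module. Expand \eqref{eq:product} at $\alpha=\infty$. The Laurent coefficients of the action of an element of $D_{\mu+\nu}$ are given by elements of $T_\mu\otimes D_\nu$ which do not depend on $V$ or $M$. So $\bigcap_\alpha\Ann(V(\alpha)\otimes M)$ depends only on $\Ann V$ and $\Ann M$, and it grows with them.

The module (C5) of rank $a$ is a product of $a$ translates of $V_{1/a}$, and it is faithful over the trigonometric algebra of rank $a$. The module $V_1$ is a module over the same algebra. This gives the first inclusion, and the second is symmetric. For the third, it is enough to treat $C=\emptyset$.

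Call a rational function $\chi$ \emph{admissible} for a configuration $C$ if $P_C$ kills $L(\chi)$. In that case $L(\chi)$ is a weight module: if $Q$ is the denominator of $\chi$, then $E[Qg]$ sends the lowest vector $v$ to a singular vector, hence to zero. The weights of $V_{-1/n}$ are
$$\psi_w=\frac{(u-w+a)(u-w+b)}{(u-w)(u-w+n)}.$$

We claim the following. Suppose that $\chi$ is admissible for $C$ and has integer zeros and poles, and that $w$ is a zero of $\chi$ larger than all its poles. Then $\psi_w\chi$ is admissible for $C\cup\{-1/n\}$.

Indeed, let $f\in P_{C\cup\{-1/n\}}$. Let $f_0\in\Lambda$ be its $\Lambda$-component in the triangular decomposition, with the $F$'s on the right. For generic $w$, the element $f$ kills the vector $|w\rangle\otimes v$ of $V_{-1/n}(\alpha)\otimes L(\chi)$. By \eqref{eq:product}, the diagonal matrix coefficient is
$$0=f_0(\psi_w\chi)+\sum_{j\ge1}c_j(w)\,\chi(w)\chi(w+n)\cdots\chi(w+(j-1)n),$$
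a finite sum with polynomials $c_j$. Specializing $w$ to our zero gives $f_0(\psi_w\chi)=0$ for all such $f$. This proves the claim.

By (C1), the lowest weight of the polynomial representation of rank $a$ is admissible for $\{1\}$. It has $w_i=0,-b,\dots,-(a-1)b$, and so it equals
$$\frac{(u-n)(u+ab)}{u+ab-n}.$$
Apply the claim at $w=n,\,n-a,\dots,n-ia$, where $0\le i\le b-1$. The result is
$$\frac{(u+ab)(u-a)(u-n+(i+1)a)}{(u+ab-n)(u+ia)}.$$
Starting from $i=b-1$, apply it at $w=n-b,\dots,n-jb$, where $0\le j\le a$. The result is
$$\frac{u(u+ab)(u-n+(j+1)b)}{(u+ab-a)(u+jb)}.$$
At every step, $w$ is a zero which exceeds all the poles. For $j=a$ we have made $n$ steps, and the function is $u$. Since $L(u)=\triv$, the third inclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The numbers $a,b,n$ are pairwise coprime. So a collection of masses whose sum is a mass $\mu\ne1$ must contain $\mu$. By Proposition \ref{prop:merge}, the condition is necessary.

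Conversely, suppose that the condition holds. Since the ranks agree, the multiplicities of a mass $\mu\neq1$ in $C$ and $C'$ differ by a multiple of the denominator of $\mu$. Use the first two inclusions of Lemma \ref{lem:moves} to replace the surplus of $1/a$ and $1/b$ by copies of $1$. Then use the third to remove the surplus of $-1/n$. There are enough copies of $1$ to do so, because the number left at the end is the multiplicity of $1$ in $C'$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The first statement follows from Theorem \ref{thm:primes}, since every proper ideal lies in a maximal one.

For $c=p/q$, the masses are $1$, $q/p$, $-q/(p+q)$ and $\mu_0=\pm q$. They are rational numbers of both signs, so the monoid they generate is a group. This group is $\frac1{p(p+q)}\bZ$.

If $\nu$ lies in it, adding collections of sum zero gives infinitely many configurations. In the normalization of this section, the rank determines the multiplicity of each mass $\mu\ne1$ modulo the denominator of $\mu$. Take the least possible multiplicities of those of $1/a$, $1/b$ which differ from $1$. Then take the least multiplicity of $-1/n$ for which the multiplicity of $1$ is non-negative. By Theorem \ref{thm:order}, the resulting ideal contains every prime ideal.
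\end{proof}

\begin{thebibliography}{EMO}
\bibitem[AS]{AS} N. Arbesfeld, O. Schiffmann, \emph{A presentation of the deformed $W_{1+\infty}$ algebra}, Springer Proc. Math. Stat. 40 (2013).
\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009).
\bibitem[BEG]{BEG} Yu. Berest, P. Etingof, V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, IMRN (2003).
\bibitem[D]{D} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Institute, 2007.
\bibitem[E]{E} P. Etingof, \emph{Representation theory in complex rank, I}, arXiv:1401.6321.
\bibitem[EA]{EA} I. Entova Aizenbud, \emph{On representations of rational Cherednik algebras of complex rank}, arXiv:1301.0120.
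\bibitem[EKR]{EKR} P. Etingof, D. Kalinov, E. Rains, \emph{New realizations of deformed double current algebras and Deligne categories}, arXiv:2005.13604.
\bibitem[EMO]{EMO} T. Erickson, W. Martindale, J. Osborn, \emph{Prime nonassociative algebras}, Pacific J. Math. 60 (1975).
\bibitem[ES]{ES} P. Etingof, T. Schedler, \emph{Poisson traces for symmetric powers of symplectic varieties}, arXiv:1109.4712.
\bibitem[GO]{GO} D. Gaiotto, J. Oh, \emph{Aspects of $\Omega$-deformed M-theory}, arXiv:1907.06495.
\bibitem[GR]{GR} D. Gaiotto, M. Rap\v c\'ak, \emph{Miura operators, degenerate fields and the M2-M5 intersection}, JHEP (2022).
\bibitem[KN]{KN} R. Kodera, H. Nakajima, \emph{Quantized Coulomb branches of Jordan quiver gauge theories and cyclotomic rational Cherednik algebras}, arXiv:1608.00875.
\bibitem[L]{L} I. Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. 18 (2012).
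\bibitem[M]{M} O. Mathieu, \emph{Classification of Harish-Chandra modules over the Virasoro Lie algebra}, Invent. Math. 107 (1992).
\bibitem[PP]{PP} I. Penkov, A. Petukhov, \emph{Primitive ideals of $U(\mathfrak{sl}(\infty))$}, arXiv:1608.08934.
\bibitem[SeV]{SeV} A. Sergeev, A. Veselov, \emph{Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials}, Adv. Math. 192 (2005).
\bibitem[SS]{SS} S. Sam, A. Snowden, \emph{The representation theory of Brauer categories I: triangular categories}, Appl. Categ. Structures 30 (2022).
\bibitem[SV]{SV} O. Schiffmann, E. Vasserot, \emph{Cherednik algebras, $W$-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$}, Publ. Math. IH\'ES 118 (2013).
\bibitem[T]{T} A. Tsymbaliuk, \emph{The affine Yangian of $\mathfrak{gl}_1$ revisited}, Adv. Math. 304 (2017).
\end{thebibliography}
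\end{document}
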